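# On the terminal velocity of sedimenting particles in cellular flows at large Péclet number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known formula for the terminal velocity $w$ of a weakly inertial Brownian particle in a periodic flow is an expansion at fixed Péclet number, whose coefficient diverges as that number grows. We determine $w$ in this singular limit, with proofs that start from the full Langevin dynamics. For steady two-dimensional cellular flows with a vertical reflection symmetry, the ratio of $w$ to its still-fluid value tends to an explicit function of $\alpha=(1-\beta)\,\mathrm{St}\,\mathrm{Pe}$, where $\beta$ is the density parameter. For heavy particles in the sinusoidal cellular flow we also let $\alpha\to\infty$ at an arbitrary rate. The result is an error-function law, which ends on a plateau of order $1/\log(1/\mathrm{St})$.

## 1. Introduction

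A small heavy particle does not fall through a stirred fluid at the speed it has in a fluid at rest. Inertia expels it from the vortices, and gravity then steers it into descending currents [1, 2]. Steady cellular flows are the standard setting for this effect. Without inertia, gravity opens narrow channels between the closed cells [3]. With weak inertia and no noise, particles leave the cells and converge on settling paths [4, 5]. With Brownian noise, the mean drift has been studied numerically [6] and by perturbation theory [7, 8].

Our starting point is the result of Martins Afonso [7]. At fixed Péclet number, the flow changes the terminal velocity by $[(1-\beta)\mathrm{St}/\mathrm{Fr}]^2\Delta W+O(\mathrm{St}^3)$. For square cells, a numerical fit gave $\Delta W\simeq0.19\,\mathrm{Pe}$ at large $\mathrm{Pe}$. That paper left open whether higher orders remove this divergence.

The closest later works concern the regime $\mathrm{St}\,\mathrm{Pe}=O(1)$. Renaud and Vanneste [9] derived formally the particle density and the effective diffusivity in the absence of gravity. Mori, Sintavanuruk and Van [10] justified the reduced stationary equation and identified its limiting density, for $\beta=0$, a fixed driving field and $\mathrm{St}\,\mathrm{Pe}=1$. The density profile used in section 3 is the one found in these papers.

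Here we compute the terminal velocity. For bounded $\mathrm{St}\,\mathrm{Pe}$ we obtain it for a general class of cellular flows, and we identify the fitted slope exactly. For heavy particles in the steady flow of [7], we obtain it for every way in which $\mathrm{St}\to0$ and $\mathrm{Pe}\to\infty$. This includes a second crossover, at $\mathrm{Pe}\sim\mathrm{St}^{-3}/\log(1/\mathrm{St})$, beyond which the response to gravity saturates. The main tool is a reduction of the phase-space problem with error bounds that hold for arbitrarily large $\mathrm{Pe}$.

Section 2 sets out the model. Section 3 gives the reduction and the result for general cellular flows. Section 4 treats the sinusoidal flow, and section 5 concludes. The longer proofs are in the appendix.

## 2. General equations

We use the model of [7] in dimensionless form. The position $X$ and the covelocity $V$ obey

$$dX=[V+\beta u(X)]\,dt,\qquad \tau\,dV=[(1-\beta)u(X)+se-V]\,dt+\sqrt{2\kappa}\,dB .\tag{1}$$

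Here $B$ is a standard Brownian motion, $e$ is the unit vector along the downward coordinate $x_2$, and

$$\tau=\mathrm{St},\quad \kappa=\mathrm{Pe}^{-1},\quad \epsilon=(1-\beta)\tau,\quad s=w^*=\epsilon\,\mathrm{Fr}^{-2},\quad \alpha=\epsilon/\kappa .\tag{2}$$

Thus $w^*$ is the still-fluid terminal velocity, and heavy particles have $\beta<1$. The flow, the Froude number $\mathrm{Fr}$ and $\beta\neq1$ are fixed. Positive constants $c,C$ may depend on them, but not on $\tau$ or $\kappa$.

The flow is $u=(\partial_2H,-\partial_1H)$. The stream function $H$ is smooth, doubly periodic and odd in $x_2$, with nondegenerate critical points. We assume that the flow is *cellular*: the component $\Gamma$ of $\{H=0\}$ containing the line $x_2=0$ cuts the plane into bounded cells.

With $X$ taken on the torus, (1) is hypoelliptic and has a unique stationary law, with a smooth density $p$ and finite moments (see e.g. [11] for the standard argument). We write $\mathbb E$ and $\mathbb P$ for this law, $\|\cdot\|$ for its $L^2$ norm, and $\langle\cdot\rangle$ for the spatial mean. The terminal velocity is $w=\mathbb E\dot X_2$.

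Put $a^0=(u\cdot\nabla)u$ and $\mathcal M=u\cdot\nabla-\kappa\nabla^2$. The result of [7] then reads

$$w-w^*=s\epsilon\,\Delta W+O(\tau^3),\qquad \Delta W=\langle u_2\psi_4\rangle,\quad \mathcal M\psi_4=-\partial_2\psi_2,\quad \mathcal M\psi_2=\nabla\cdot a^0 .\tag{3}$$

## 3. Analytical investigation at small Stokes number

The expansion behind (3) is not uniform in $\kappa$, so we replace it by an exact equation in physical space. Define

$$b=u+se,\qquad a=(b\cdot\nabla)b,\qquad Z=\dot X-b(X),\qquad Y=X+\epsilon b(X)+\tau Z .$$

Up to a constant, $Y$ is the usual Smoluchowski–Kramers variable $X+\tau V$. By (1),

$$dY=b(X)\,dt+\sqrt{2\kappa}\,dB .\tag{4}$$

From now on, functions of position are evaluated at $Y$ unless another argument is shown.

**Lemma 1.** *For small $\tau$ and all $\kappa\le1$, $Y$ has a positive density $\rho\in H^1$ with $\langle\rho\rangle=1$. There is a field $r$ such that*

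$$J=\rho\,(b-\epsilon a+r)-\kappa\nabla\rho,\qquad \nabla\cdot J=0,\qquad w=\langle J_2\rangle .\tag{5}$$

*With $I=\langle|\nabla\rho|^2/\rho\rangle$,*

$$\|r\|\le C\tau(\tau+\kappa),\qquad \kappa\sqrt I\le C\min\big(\sqrt{\kappa\tau}+\tau^2,\ \sqrt{\kappa/\tau}\big).\tag{6}$$

The drift $-\epsilon a$ is Maxey's correction [2]. What matters here is that (6) imposes no relation between $\tau$ and $\kappa$.

To extract $w$ we use the passive-scalar corrector $\theta=x_2+\chi$. Here $\chi$ is periodic with zero mean, and $u\cdot\nabla\theta+\kappa\nabla^2\theta=0$.

**Lemma 2.** *The function $\chi$ is odd in $x_2$, and $|\chi|\le C$. For small $h$, in the part of a cell enclosed by the streamline $|H|=h$ that follows its boundary,*

$$\operatorname{osc}\theta\le C\kappa^{1/4}\big[h^{-1}\log(1/h)\big]^{1/2}.\tag{7}$$

*If $\tau$ is small and $\tau^3\le\kappa\le1$, then*

$$w=\langle\rho\,(se-\epsilon a)\cdot\nabla\theta\rangle+O\big(\tau(\tau+\kappa)\kappa^{-1/2}\big).\tag{8}$$

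Both lemmas are proved in the appendix.

Now let $\Phi$ be the continuous function that vanishes on $\Gamma$, is constant on streamlines, and satisfies

$$\frac{d\Phi}{dH}=\frac{\oint a^0\cdot\nabla H\,dt}{\oint|u|^2\,dt}\tag{9}$$

on each annulus of regular streamlines, where $t$ is the travel time. It is well defined because the streamlines of a cell form a tree. It is even in $x_2$, and it is Lipschitz because $|a^0\cdot\nabla H|\le C|u|^2$.

**Theorem 1.** *Let $\mathrm{St}\to0$ and $\mathrm{Pe}\to\infty$, with $\alpha$ bounded. Then*

$$\frac{w}{w^*}-R(\alpha)\to0,\qquad R(\alpha)=\frac1{\langle e^{-\alpha\Phi}\rangle}.\tag{10}$$

*Moreover, the coefficient in (3) satisfies*

$$\lim_{\mathrm{Pe}\to\infty}\Delta W/\mathrm{Pe}=\langle\Phi\rangle=R'(0).\tag{11}$$

*Proof.* We may pass to subsequences, and we assume that $\alpha$ converges. By (6), $I$ is bounded and $\|r\|/\kappa\to0$. Hence $\sqrt\rho$ is bounded in $H^1$, so $\rho\to\rho_\infty$ strongly in every $L^q$ with $q<\infty$, and weakly in $W^{1,3/2}$. Equation (5) gives $u\cdot\nabla\rho_\infty=0$.

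We next average along streamlines, in the manner of [12]. Test (5) with a function that depends only on $H$ in one annulus and is constant on either side of it, and divide by $\kappa$. Gravity drops out in the limit, because $\oint\partial_2H\,dt=\oint dx_1=0$. What remains is

$$\oint(\nabla\rho_\infty+\alpha\rho_\infty a^0)\cdot\nabla H\,dt=0 .$$

So the Sobolev function $\rho_\infty e^{\alpha\Phi}$ has zero gradient almost everywhere. Therefore $\rho_\infty=R\,e^{-\alpha\Phi}$.

By Lemma 2, $\chi$ converges boundedly almost everywhere to an odd function $\chi_\infty$, with $\partial_2\chi_\infty=-1$ inside each cell. Since $\rho_\infty-R$ vanishes on $\Gamma$, we can integrate by parts cell by cell:

$$\langle\rho\,\partial_2\theta\rangle=1-\langle\chi\,\partial_2\rho\rangle\to1-\langle\chi_\infty\,\partial_2(\rho_\infty-R)\rangle=1-\langle\rho_\infty-R\rangle=R .$$

Similarly,

$$\langle\rho\,a\cdot\nabla\theta\rangle\to\langle\rho_\infty a^0_2\rangle-\langle\chi_\infty\nabla\cdot(\rho_\infty a^0)\rangle=0,$$

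because both integrands are odd in $x_2$. The error in (8) is $o(\tau)$, and (10) follows.

For (11), take $\langle\psi_2\rangle=0$. The energy identity bounds $\kappa\psi_2$ in $H^1$, and the same averaging shows that its weak limit is $\langle\Phi\rangle-\Phi$. Since $\mathcal M^*\chi=u_2$,

$$\kappa\,\Delta W=-\langle\chi\,\partial_2(\kappa\psi_2)\rangle\to\langle\chi_\infty\partial_2\Phi\rangle=\langle\Phi\rangle .\qquad\square$$

Thus the terminal velocity is the bare one multiplied by the particle density on the separatrices. Formula (3) at large $\mathrm{Pe}$ is the linear term of $R$, and (10) supplies all higher powers of $\alpha$.

If the streamlines are convex, then $\Phi\ge0$ and $R$ is increasing. Heavy particles then fall faster than in still fluid, and light ones rise more slowly. The linearity in gravity noted in [7] survives for all bounded $\alpha$. The evenness of $w-w^*$ in $1-\beta$ does not.

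## 4. Analytical investigation: the cellular flow

We now take the steady flow of [7], with aspect ratio $k>0$:

$$H=\sin x\sin y,\qquad x=kx_1,\quad y=x_2 .\tag{12}$$

Here $a^0\cdot\nabla H=k^2H(\cos^2x+\cos^2y)$ and $|u|^2=\sin^2x\cos^2y+k^2\cos^2x\sin^2y$. Streamline averages are symmetric under $x\leftrightarrow y$, so the dependence on $k$ factors out of (9). The integrals for $k=1$ are those of [9], and we obtain

$$\Phi(h)=\frac{2k^2}{1+k^2}\int_0^{h}\frac{t\,[\mathsf K(t)-\mathsf E(t)]}{\mathsf E(t)-t^2\mathsf K(t)}\,dt,\qquad \frac1{R(\alpha)}=\frac4{\pi^2}\int_0^1\mathsf K(h)\,e^{-\alpha\Phi(h)}\,dh .\tag{13}$$

In these formulas $h=|H|$, and $\mathsf K(t),\mathsf E(t)$ are the complete elliptic integrals of modulus $\sqrt{1-t^2}$. For $k=1$, $R$ is the factor by which inertia multiplies the effective diffusivity in [9]. A rough quadrature by hand gives $\langle\Phi\rangle\approx0.2$ in that case, in line with the slope fitted in [7].

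For heavy particles $R$ is unbounded, so (10) cannot describe arbitrarily large $\mathrm{Pe}$. The next result covers the remaining range.

**Theorem 2.** *Consider the flow (12) with $\beta<1$. Let $\mathrm{St}\to0$ and $\alpha\to\infty$, with no relation between the two. Then*

$$w=\frac{\pi k}{2\ell}\,\operatorname{erf}\!\left(\frac{\pi w^*}{2}\sqrt{\frac{\alpha\ell}{1+k^2}}\right)\big(1+o(1)\big),\qquad \ell=\log\frac1{w^*+\alpha^{-1/2}} .\tag{14}$$

The proof is in the appendix. The formula can be read as follows. Particles gather near the separatrices, with a Gaussian distribution of the stream function of $b$. The error function is the fraction lying in the open channels. A particle in a channel descends by $2\pi$ while passing four corners, and each corner takes a time $\ell/k$.

When the argument of the error function tends to zero, (14) becomes

$$\frac w{w^*}\sim\pi^{3/2}k\sqrt{\frac{\alpha}{2(1+k^2)\log\alpha}},\qquad \mathrm{St}^{-1}\ll\mathrm{Pe}\ll\frac{\mathrm{St}^{-3}}{\log(1/\mathrm{St})}.\tag{15}$$

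When it tends to infinity,

$$w\sim\frac{\pi k}{2\log(1/\mathrm{St})},\qquad \mathrm{Pe}\gg\frac{\mathrm{St}^{-3}}{\log(1/\mathrm{St})}.\tag{16}$$

The plateau (16) is the speed of an orbit in the channel, as the noiseless picture of [4] suggests. At leading order it depends on neither $\mathrm{Fr}$, $\beta$ nor $\mathrm{Pe}$. It exceeds $w^*$ by a factor of order $1/[\mathrm{St}\log(1/\mathrm{St})]$.

## 5. Conclusions and perspectives

The divergence of $\Delta W$ at large $\mathrm{Pe}$ signals that the true expansion parameter is $\alpha$. For bounded $\alpha$ the terminal velocity is $w^*R(\alpha)$, in every flow of the class considered. For heavy particles in the sinusoidal flow, Theorems 1 and 2 give the leading behaviour in every joint limit $\mathrm{St}\to0$, $\mathrm{Pe}\to\infty$. The growth with $\mathrm{Pe}$ slows to the law (15) and stops at (16).

These are leading-order statements. At fixed $\mathrm{Pe}$, formula (3) remains the finer description. We have not estimated the rate of convergence in (14), and we expect it to be logarithmic. Light particles with $\alpha\to-\infty$, time-dependent flows and three-dimensional flows are not covered.

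## Appendix. Mathematical details

We write $\mathcal Gf=b(X)\cdot\nabla f+\kappa\nabla^2f$. By (4), $\mathbb E\,\mathcal Gf=0$ for smooth periodic $f$.

### A.1. Proof of Lemma 1

*A pathwise bound.* From (1),

$$\tau\,dZ=-[Z+\epsilon(\dot X\cdot\nabla)u(X)]\,dt+\sqrt{2\kappa}\,dB .\tag{A1}$$

Take the stationary solution on the whole time axis. Let $\tilde Z$ be the stationary Ornstein–Uhlenbeck process obtained by dropping the term in $\epsilon$. For $t\le0$,

$$|Z_t-\tilde Z_t|\le C\!\int_{-\infty}^t\! e^{(t'-t)/\tau}|\dot X_{t'}|\,dt',\qquad |\dot X_t|\le|b(X_0)|+C\!\int_t^0\!|\dot X_{t'}|\,dt'+|Z_t| .$$

Apply the average $[f]=(2\tau)^{-1}\int_{-\infty}^0e^{t/2\tau}|f_t|\,dt$. This gives $[\dot X]\le|b(X_0)|+[\tilde Z]+C\tau[\dot X]$, and the last term can be absorbed for small $\tau$.

Put $\Xi=|\tilde Z_0|+[\tilde Z]$, so that $\mathbb E\,\Xi^M\le C_M(\kappa/\tau)^{M/2}$ for every $M$. Since $X-Y=-\epsilon b(X)-\tau Z$, we obtain

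$$|Z|\le C(\tau|b|+\Xi),\qquad |X-Y|\le C\tau(|b|+\Xi).\tag{A2}$$

Taylor's formula then gives

$$b(X)=b-\epsilon a-\tau(Z\cdot\nabla)u+O\big(\tau^2(|b|+\Xi+\Xi^2)\big).\tag{A3}$$

By (4), the law of $Y$ solves a stationary Fokker–Planck equation with diffusivity $\kappa$ and bounded drift $\mathbb E[b(X)|Y]$. It therefore has a continuous positive density in $H^1$ [13]. Equation (5) holds with $r=\mathbb E[b(X)|Y]-b+\epsilon a$. By (A2) and (A3),

$$|r|\le C\tau^2|b|+r',\qquad \|r'\|\le C\sqrt{\kappa\tau}.\tag{A4}$$

*Entropy balance in phase space.* The drift of (1) has constant divergence $-2/\tau$. Choose $F$ with $F(0)=F'(0)=0$ and $F''(p)=\zeta(p)/p$, where $0\le\zeta\le1$ has compact support in $(0,\infty)$. Multiply the stationary equation for $p$ by $F'(p)$ and integrate against a cutoff in $v$. The cutoff can be removed because $|F(p)|\le C_\zeta\,p$, and we find

$$\frac\kappa{\tau^2}\int F''(p)|\nabla_vp|^2=\frac2\tau\int\big(pF'(p)-F(p)\big).$$

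Letting $\zeta\uparrow1$ yields

$$\|\nabla_v\log p\|^2=2\tau/\kappa .\tag{A5}$$

Put $N=Z+(\kappa/\tau)\nabla_v\log p$. Integration by parts and (A5) give $\|N\|^2=\|Z\|^2-2\kappa/\tau$. Itô's formula for $|Z|^2$ then gives

$$\|N\|^2=-\epsilon\,\mathbb E[Z\cdot(\dot X\cdot\nabla)u(X)]=-\epsilon\,\mathbb E[N\cdot(\dot X\cdot\nabla)u(X)] .$$

The last step holds because $(\dot X\cdot\nabla)u(X)$ has zero divergence in $v$. Hence $\|N\|\le C\tau\|\dot X\|\le C(\tau+\kappa)$.

Another integration by parts gives $\mathbb E[Zf(Y)]=\mathbb E[Nf(Y)]+\kappa\,\mathbb E\nabla f(Y)$, that is,

$$\mathbb E[Z|Y]=\mathbb E[N|Y]-\kappa\nabla\log\rho .$$

With (A5), this proves $\kappa\sqrt I\le\sqrt{2\kappa/\tau}$. With (A3), it proves $\|r\|\le C\tau(\tau+\kappa+\kappa\sqrt I)$.

Finally, testing (5) with $\log\rho$ gives $\kappa I\le C\tau+\|r\|\sqrt I$. For small $\tau$, the last two inequalities imply the remaining bounds in (6). $\square$

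### A.2. Proof of Lemma 2

Uniqueness makes $\chi$ odd, so it vanishes on horizontal lines half a period apart. The maximum principle for $\theta$ between these lines gives $|\chi|\le C$.

Koralov [14] proved that a smooth periodic cellular flow with nondegenerate critical points has effective diffusivity $O(\sqrt\kappa)$, that is, $\kappa\langle|\nabla\theta|^2\rangle\le C\sqrt\kappa$. Following the energy arguments of [15, 16], multiply the equation for $\theta$ by $u\cdot\nabla\theta$:

$$\langle|u\cdot\nabla\theta|^2\rangle=\kappa\langle\partial_iu_j\,\partial_i\theta\,\partial_j\theta\rangle\le C\sqrt\kappa .$$

By the maximum principle, the oscillation in (7) is at most $\oint|u\cdot\nabla\theta|\,dt$ on each surrounding streamline with $h/2<|H|<h$. Integrate over these levels and apply Cauchy–Schwarz. The annulus has area $O(h\log(1/h))$, and (7) follows.

Since $\langle(\rho u-\kappa\nabla\rho)\cdot\nabla\theta\rangle=0$, we have exactly

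$$w=\langle J\cdot\nabla\theta\rangle=\langle\rho(se-\epsilon a+r)\cdot\nabla\theta\rangle .$$

For periodic $f$, integration by parts gives

$$|\langle\rho(se-\epsilon a)\cdot\nabla f\rangle|\le C\tau(1+\sqrt I)\|f\| .\tag{A6}$$

Testing (5) with $\chi^2/2$ therefore yields

$$\kappa\|\nabla\chi\|^2\le C+C\tau\sqrt I+C\|r\|\,\|\nabla\chi\| .$$

For $\kappa\ge\tau^3$, (6) then gives $\|\nabla\theta\|\le C\kappa^{-1/2}$. This proves (8). $\square$

### A.3. Proof of Theorem 2: localization

The stationary law is invariant under $x\to-x$ and under $(x,y)\to(\pi-x,y+\pi)$. We work in the strip $0\le x\le\pi$ and extend test functions evenly. There $b$ has the stream function

$$\Psi=H-\frac sk\Big(x-\frac\pi2\Big).$$

It equals $m=\pi s/2k$ at $x=0$ and $-m$ at $x=\pi$. The open channel is $|\Psi|<m$. Direct calculation gives $|\nabla\Psi|=|b|$, $|a_1|\le C\sin x$, and

$$H=\Psi-m\cos x+O(s\sin x),\qquad a\cdot\nabla\Psi=H\big[k^2(\cos^2x+\cos^2y)+s^2\big]-2ks\sin x\cos x .\tag{A7}$$

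Set

$$\mu=s+\alpha^{-1/2}=e^{-\ell},\qquad \delta^{-2}=\frac{2k^2\alpha\ell}{1+k^2}.$$

The argument of the error function in (14) is $m/(\sqrt2\,\delta)$. Passing to subsequences, it suffices to treat two cases:

- **Case I:** $m/\delta\to\lambda<\infty$. We put $d=\delta$.
- **Case II:** $m/\delta\to\infty$. We put $d=m$ and $\lambda=1$.

In both cases $s\le Cd$ and $d\le C\mu\le Cd\sqrt\ell$. With $j=r-\kappa\nabla\log\rho$, Lemma 1 states that for Lipschitz $f$,

$$\mathbb E[(b-\epsilon a+j)\cdot\nabla f]=0,\qquad \|j\|\le C\tau\mu .\tag{A8}$$

Taking $f=|\Psi|$ and using (A7) gives

$$\mathbb E[|\Psi|(\cos^2x+\cos^2y)]\le C(s+\mu\|b\|).\tag{A9}$$

This estimate degenerates at the vortex centres, which we treat separately. Near a centre put $Q=\max\Psi-\Psi$; the other centre is symmetric. For $Q\le2Q_0$, with $Q_0$ small and fixed, we have $|b|^2\asymp Q$, $\nabla^2Q\ge c$, and $-a\cdot\nabla Q=b_ib_l\,\partial_i\partial_lQ\ge cQ$.

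Let $\eta=A/\alpha$, with $A$ a large constant. Take $F=F(Q)$ with $F'=1/(Q+\eta)$ for $Q\le Q_0$, and with $F'$ cut off smoothly by $Q=2Q_0$. For $Q\le Q_0$,

$$-\epsilon a\cdot\nabla F+\kappa\nabla^2F\ge\frac{c\epsilon Q+c\kappa-C\kappa Q/\eta}{Q+\eta}\ge c'\epsilon .$$

On $Q_0\le Q\le2Q_0$ the same expression is $O(\tau)$.

We claim that its expectation is $O(\tau^2)$. Insert (A3) in $\mathbb E\,\mathcal GF=0$. With $\Theta_i=\partial_iu\cdot\nabla F$, the term linear in $Z$ is $-\tau\mathbb E[Z\cdot\Theta]$. Itô's formula for $Z\cdot\Theta$ gives

$$\tau\,\mathbb E[Z\cdot\Theta]=\tau^2\,\mathbb E\big[Z\cdot\mathcal G\Theta-(1-\beta)\,\Theta\cdot(\dot X\cdot\nabla)u(X)\big]+2\kappa\tau\,\mathbb E\,\nabla\cdot\Theta .$$

Put $\varrho=\sqrt{Q+\eta}$ and $\Xi'=1+\Xi/\sqrt\eta$, which has bounded moments. Derivatives of $F$ of order $M$ are $O(\varrho^{-M})$. Also $\kappa\le C\tau\varrho^2$ and, by (A2), $|Z|+|b(X)|\le C\varrho\,\Xi'$. Each term on the right, and the contribution of the remainder in (A3), is therefore at most $C\tau^2\,\mathbb E\,\Xi'^2$. This proves the claim.

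It follows that $\mathbb P(Q\le Q_0)\le C\tau+C\,\mathbb P(Q_0\le Q\le2Q_0)$, which is $O(\mu)$ by (A9). Using (A9) away from the centres, we conclude that $\mathbb E|H|\le C\mu$.

### A.4. Averaging

We write $\doteq$ for equality up to an error smaller than every power of $1/\ell$. Any positive power of $\mu$ or $\tau$ is such an error. By (A8),

$$\mathbb E[b\cdot\nabla f]\doteq0\quad\text{whenever}\quad |a\cdot\nabla f|+d|\nabla f|\le\ell^M\ \text{for some fixed }M.\tag{A10}$$

Let $G=g(\Psi/d)$, where $g$ is bounded, $|g'|$ is at most a power of $\ell$, and $g'$ is supported in a fixed bounded interval. Then $b\cdot\nabla G=0$, and $G$ satisfies the bound in (A10) by (A7). The choices $f=G\cos x\cos y$ and $f=G\cos y$ give

$$\mathbb E[G\sin^2x]\doteq\mathbb E[G\sin^2y],\qquad \mathbb E[G\cos x\sin^2y]\doteq0 .\tag{A11}$$

Next define

$$d_1=d\ell^{-2},\qquad c_\pm=\frac{1\pm\cos x}2,\qquad q_\pm=\frac{c_\mp}{c_\mp+d_1^2},\qquad \xi_\pm=-\tfrac12\log(c_\mp+d_1^2).$$

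Then $|\xi_\pm|\le C\ell$ and $\sin x\,\partial_x\xi_\pm=\mp c_\pm q_\pm$. The choice $f=G\xi_\pm\cos y$ gives

$$\mathbb E[Gc_\pm q_\pm\cos^2y]\doteq\pm\,\mathbb E[G\xi_\pm\cos x\sin^2y].\tag{A12}$$

The events $|\sin y|\le1/\ell$ and $|H|>\mu\ell^2$ contribute $O(1/\ell)$ to the right side. Outside them $\sin x\le\mu\ell^3$, and so $\pm\xi_\pm\cos x=\ell c_\pm+O(\log\ell)$.

Adding the two identities with $G=1$ shows that $\mathbb E\sin^2y\le C/\ell$. By (A11), also $\mathbb E\sin^2x\le C/\ell$, and hence $\|b\|^2\le C/\ell$. Returning to (A12) and using (A11), we get

$$\mathbb E[Gc_\pm q_\pm]=\tfrac12\ell\,\mathbb E[G\sin^2y]+o(1).\tag{A13}$$

The right side of (A9) is now $O(d)$, so $\sigma=\Psi/d$ is tight. Along a subsequence, define measures by

$$\mathbb E[Gc_\pm]\to\int g\,d\nu_\pm,\qquad \ell\,\mathbb E[G\sin^2y]\to\int g\,d\omega .$$

The sum $\nu_++\nu_-$ is a probability measure. By (A13), no mass escapes to infinity in the second limit either.

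Since $|\Psi-m|\le Cx$, we have $q_+\to1$ uniformly where $\sigma$ stays away from $\lambda$. The same holds for $q_-$ and $-\lambda$. Thus $\nu_\pm=\omega/2$, except possibly at the point $\pm\lambda$.

Finally, take $g$ smooth and compactly supported, and use (A8) with $\nabla f=G\nabla\Psi$. Divide by $\epsilon d$. The term in $r$ is $O(\ell^{-1/2})$. Since $\sin x$ and $\sin y$ tend to zero in probability, (A7) gives

$$2k^2\!\int g\,\big[(\sigma-\lambda)\,d\nu_++(\sigma+\lambda)\,d\nu_-\big]=-\lim\frac{\langle G\,\nabla\rho\cdot\nabla\Psi\rangle}{\alpha d}.\tag{A14}$$

### A.5. Case I

Here $\kappa\ge\tau^3$ eventually, and $I\le C\alpha$. The marginal densities of $x$ and $y$ are bounded by $C(1+\sqrt I)\le C/(\delta\sqrt\ell)$. Hence $q_\pm\to1$ in probability, $\nu_\pm=\omega/2$, and $\omega$ is a probability measure.

*The profile is Gaussian.* If $g$ vanishes near $\pm\lambda$, then $G$ vanishes on the sides of the strip, and we can integrate by parts in (A14). On the support of $G$ we have $\nabla^2\Psi=O(\delta)$ and $|b|^2=\sin^2x+k^2\sin^2y+O(\delta)$. By (A11) and the definition of $\delta$,

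$$\int(\sigma g-g')\,d\omega=0 .$$

So $\omega$ is a multiple of $e^{-\sigma^2/2}d\sigma$ on each component of $\mathbb R\setminus\{\pm\lambda\}$.

To join the pieces, let $n(\sigma)$ be the density of the measure $g\mapsto\ell\,\mathbb E[G\sin^2x\cos^2y]$. This measure tends to $\omega$. We have

$$\partial_2(G\sin x\cos y)=\delta^{-1}g'\sin^2x\cos^2y-GH .$$

Multiply by $\ell\delta\rho$, integrate by parts, and use $\delta^2\ell I\le C$. For $|g|\le1$ supported in a subinterval $\mathcal J$ of a fixed bounded interval,

$$\Big|\int g'n\,d\sigma\Big|\le C\Big(\int_{\mathcal J}n\,d\sigma\Big)^{1/2}+O(\ell\delta^2).$$

This bounds the variation of $n$ on $\mathcal J$. It follows that $n$ is locally bounded, and then that its oscillation on $\mathcal J$ is at most $C|\mathcal J|^{1/2}+o(1)$. So $n$ converges locally uniformly to a continuous limit, which must be $(2\pi)^{-1/2}e^{-\sigma^2/2}$.

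*A thin layer carries little mass.* Put $h=\delta\ell^{-4}$. We claim that

$$\mathbb P(|H|\le h)=O(\ell^{-2}).\tag{A15}$$

If $|H|\le h$, then either $|\sin y|\le d_1$ or $\sin x\le\ell^{-2}$. The first event has probability $O(\ell^{-5/2})$. In the second, (A7) places $\Psi$ within $Cd_1$ of $\pm m$.

Let $G\ge0$ equal one on those two intervals and vanish outside intervals twice as long. Since $n$ is bounded, (A11) gives $\mathbb E[G\sin^2y]=O(\ell^{-3})$. We have $q_\pm\ge1/5$ when $\sin x\ge d_1$, so (A12) gives

$$\mathbb EG\le\mathbb P(\sin x\le d_1)+O(\ell^{-2})=O(\ell^{-2}).$$

This proves (A15).

*The velocity.* Let $\chi_0=\pi/2-y$ on $(0,\pi)$, extended with period $\pi$. By the half-turn symmetry of a cell, $\chi$ vanishes at its centre. Since $\sqrt\kappa/h=O(\sqrt\tau\,\ell^{9/2})$, (7) gives $\chi\doteq\chi_0$ uniformly on $|H|\ge h$.

Take a smooth nondecreasing $S$ that rises from 0 to 1 inside $(0,1)$. Put

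$$\chi_1=\chi_0\,S(|H|/h),\qquad \phi(t)=S'(|t|/h)/2h .$$

The function $\phi$ has unit integral. By (A15), $\|\chi-\chi_1\|^2=o(1/\ell)$. Moreover,

$$\partial_2\chi_1=\pi\sin x\,\phi(H)+O(1),\qquad a\cdot\nabla\chi_1=O(\ell^4).$$

Using (A6) to replace $\chi$ by $\chi_1$ in (8), we obtain

$$w=\pi s\,\mathbb E[\sin x\,\phi(H)]+o\big(s/(\delta\ell)\big).$$

To evaluate the expectation, define

$$T(x,t)=\int_0^x\phi\Big(t+\frac sk\Big(x'-\frac\pi2\Big)\Big)dx'-\frac{1-\cos x}2\,\bar\phi(t),$$

where $\bar\phi(t)$ is the same integral taken over $(0,\pi)$. Then $|T|\le C\sin x/h$, and $T=0$ for $|t|>m+h$. The function $f=\delta\,T(x,\Psi)\cos y$ satisfies the bound in (A10), and

$$b\cdot\nabla f=k\delta\big[\sin x\,\phi(H)-\tfrac12\bar\phi(\Psi)\sin^2x\cos^2y\big]+O(\delta\ell^4).$$

Therefore

$$\delta\ell\,\mathbb E[\sin x\,\phi(H)]\doteq\frac12\int\delta\,\bar\phi(\delta\sigma)\,n(\sigma)\,d\sigma\to\frac{\pi}{4\lambda}\operatorname{erf}\frac\lambda{\sqrt2}.$$

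Indeed, $\delta\bar\phi(\delta\sigma)\,d\sigma/\pi$ tends to the uniform law on $[-\lambda,\lambda]$. For $\lambda=0$ this law is a point mass, and the limit is read by continuity. Since $s=2km/\pi$ and $m/\delta\to\lambda$, this proves (14) in case I.

### A.6. Case II

Here $\kappa\le\tau^3\ell$ eventually, and $\ell\sim\log(1/\tau)$. By Cauchy–Schwarz, the expression on the right of (A14) is $O(\mu\ell^{-1/2}/m)$, which tends to zero. Thus

$$(\sigma-1)\nu_++(\sigma+1)\nu_-=0 .$$

Away from $\pm1$ this says $\sigma\omega=0$. At $\sigma=1$ it says $\nu_-(\{1\})=0$, hence $\omega(\{1\})=0$, and similarly at $-1$. So $\omega$ is concentrated at $0$.

To see that $\omega$ has unit mass, it suffices by symmetry to prove $\nu_+(\{1\})=0$. Such an atom would represent particles accumulating at the two saddle points of $b$ on $x=0$.

*A bound near a saddle.* Let $z$ be the displacement from one of these saddles. The linearization of $b$ there is diagonal, with unstable and stable coordinates $z_u$ and $z_s$. Put $Q=2z_u^2-z_s^2$. Then $\nabla^2Q=2$, and $b\cdot\nabla Q\ge c|z|^2$ on a fixed disc $|z|\le2\varrho_0$.

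Take $F=\operatorname{arcsinh}(Q/\eta)$, with $A\kappa\le\eta\le1/2$ and $A$ large. Then

$$F'=(Q^2+\eta^2)^{-1/2},\qquad |F''|\le F'/\eta,\qquad |F|\le C\log(1/\eta).$$

By (A2) and Young's inequality,

$$\mathcal GF\ge c(|z|^2+\kappa)F'-C\tau^2\Xi^2/\eta .$$

Let $0\le\zeta\le1$ be smooth and supported in the disc. Expand $\mathbb E\,\mathcal G(\zeta^2F)=0$ and absorb the cross term $4\kappa\zeta\nabla\zeta\cdot\nabla F$ by Young's inequality. This gives

$$\mathbb E\Big[\zeta^2\frac{|z|^2+\kappa}{|z|^2+\eta}\Big]\le C\Big(\tau+\kappa\|\nabla\zeta\|^2+\log(1/\eta)\,\mathbb E|\mathcal G\zeta^2|\Big).\tag{A16}$$

Let $\zeta_0$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 beyond 2. Choose $\eta=A\max(\kappa,\tau^8)$ and $\zeta=G\,\zeta_0(|z|/\varrho_0)$. Here $g$ equals one near $1$, is supported in $[1/2,3/2]$, and is even about $1$, which makes $G$ smooth across $x=0$.

By (A3) and (A7), the terms of $\mathbb E|\mathcal G\zeta^2|$ in which $G$ is differentiated total $O(\tau+\sqrt{\kappa\tau}/s+\kappa/s^2)=O(\tau\ell)$. The other terms are bounded by $C\,\mathbb E[G(\sin^2x+\sin^2y)]+O(\tau\ell)$. This is $o(1/\ell)$, because $\omega$ vanishes on the support of $g$.

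The right side of (A16) therefore tends to zero. If $\kappa\ge\tau^8$, this proves $\nu_+(\{1\})=0$. If $\kappa<\tau^8$, it remains to show that $\mathbb P(|z|\le s)\to0$.

*Very weak noise.* Assume $\kappa<\tau^8$. Consider the band $|\Psi-m|\le A_1\epsilon s$, with $A_1$ a large constant. On it $|\Psi-m|\le C|b|^2$ and $\sin x\le C|b|$. Let $U$ be a small fixed neighbourhood of the corner $(\pi,0)$. Substituting $H=sx/k+(\Psi-m)$ in (A7) gives

$$a\cdot\nabla\Psi\ge ks\,\mathbf 1_U-C\sqrt{A_1}\,s|b| .$$

As $s\to0$, the band shrinks onto a graph made of the two horizontal edges, the line $x=0$, and the edge $x=\pi$, $0\le y\le\pi$. Every oriented cycle of this graph passes through $(\pi,0)$.

Away from that corner we can therefore construct a bounded Lipschitz function that decreases along $b$ at rate at least $|b|$. Near each of the other three saddles, take a constant plus a multiple of $|z_s|-|z_u|$. Choose the constants to decrease in the direction of the flow, and interpolate monotonically along the edges.

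Multiply this function by a cutoff that vanishes near $(\pi,0)$, equals one outside a very small disc around it, and varies slowly with the logarithm of the distance to it. For any fixed $\gamma>0$ and small $s$, this yields a function $\Lambda$ on the band with

$$|\Lambda|\le C,\qquad |\nabla\Lambda|\le C_\gamma,\qquad b\cdot\nabla\Lambda\le-|b|+\gamma\mathbf 1_U ,$$

where $C$ is independent of $\gamma$.

Put $\tilde\Psi=\Psi-m+A_1^{2/3}\epsilon s\Lambda$. Since $|a|\le C|b|$,

$$(b-\epsilon a)\cdot\nabla\tilde\Psi+C\tau^2|b||\nabla\tilde\Psi|\le\epsilon s\Big[(A_1^{2/3}\gamma-k)\mathbf 1_U+\big(C\sqrt{A_1}-A_1^{2/3}+C_{A_1,\gamma}\tau\big)|b|\Big].$$

Choosing $A_1$ large, then $\gamma$ small, and then $\tau$ small makes the right side at most $-\epsilon s|b|$.

Truncate $\tilde\Psi$ at $\pm A_1\epsilon s/2$. The result is constant near each side of the band, so it extends to a Lipschitz function $f$. Insert $f$ in (A8), and bound $j$ by (A4) and $\kappa\sqrt I\le C\sqrt{\kappa/\tau}$. We get

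$$\epsilon s\,\mathbb E\big[|b|\,;\ |\Psi-m|\le A_1\epsilon s/4\big]\le C\sqrt{\kappa/\tau}.$$

For $A_1$ large, the annulus $s\le|z|\le2s$ lies in this set, and $|b|\ge cs$ on it. Its probability is thus at most $C\kappa^{1/2}\tau^{-7/2}\le C\kappa^{1/16}$.

Apply (A16) again, with $\zeta=\zeta_0(|z|/s)$ and $\eta=A\kappa$. By (A2), $\mathbb E|\mathcal G\zeta^2|\le C\kappa^{1/16}$. Hence

$$\mathbb P(|z|\le s)\le C\tau+C\kappa^{1/16}\log(1/\kappa)\to0 .$$

*The velocity.* We now know that $\omega$ is the unit mass at $0$, so $\ell\,\mathbb E\sin^2y\to1$. By (5), and by (A10) with $f=\sin y\cos y$,

$$w\doteq\mathbb Eb_2\doteq-2k\,\mathbb E[\cos x\sin^3y].$$

The regions $|\Psi|>m/2$ and $|\sin y|<1/\ell$ contribute $o(1/\ell)$. Elsewhere $\sin x\le Cs\ell$, and (A7) shows that $\sin y$ has the sign of $-\cos x$. Thus

$$w=2k\,\mathbb E|\sin y|^3+o(1/\ell).$$

Finally, take $f=\varphi(y)\cos x$, with $\varphi(0)=0$ and $\varphi'=\sin y\,|\sin y|-\frac\pi4\sin y$. This $\varphi$ is periodic and $|\varphi|\le C\sin^2y$, so

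$$u\cdot\nabla f=-k\big(|\sin y|^3-\tfrac\pi4\sin^2y\big)+O(H^2).$$

By (A10), $\mathbb E|\sin y|^3\doteq\frac\pi4\mathbb E\sin^2y$. Therefore $w\sim\pi k/2\ell$, which is (14) in case II. $\square$
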